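\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\LARGE
Eigenvalues of three-dimensional non-self-adjoint Dirac operators
via the Sobolev inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs, with smaller constants, of the two theorems
of Fanelli and Krej\v{c}i\v{r}\'{\i}k that locate the eigenvalues
of Dirac operators in~$\Real^3$ with non-Hermitian potentials
in Lebesgue spaces.
The $L^6$ norm of an eigenfunction is estimated directly,
without the Birman--Schwinger principle,
and embedded eigenvalues need no separate argument.
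\bigskip
\begin{itemize}
\item[\textbf{Keywords:}]
Dirac operator, non-Hermitian potential, embedded eigenvalues,
Sobolev inequality.
\item[\textbf{MSC (2020):}]
35P15, 47A10, 81Q12.
\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%
The free motion of a relativistic spin-$\frac12$ particle
of mass $m \geq 0$ is generated by the operator
$$
  H_0 := -i\,\alpha\cdot\nabla + m\,\alpha_4
  \qquad \mbox{in} \qquad L^2(\Real^3;\Com^4) \,,
$$
where $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and the Dirac matrices
$\alpha_1,\dots,\alpha_4$ are Hermitian, anticommute pairwise
and square to the identity.
It is self-adjoint on $H^1 := H^1(\Real^3;\Com^4)$,
with $H_0^2=-\Delta+m^2$ and
$\sigma(H_0)=(-\infty,-m]\cup[m,+\infty)$.
We are interested in the eigenvalues of $H_V := H_0+V$,
where $V:\Real^3\to\Com^{4\times4}$ need not be Hermitian.
Throughout, $|\cdot|$ is the Euclidean norm of a vector
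or the operator norm of a matrix,
and $\|F\|_p$ is the norm of $|F|$ in $L^p(\Real^3)$.

For Hermitian potentials we refer to Thaller's book~\cite{Thaller}.
For non-Hermitian ones, eigenvalue bounds were found
by Cuenin, Laptev and Tretter~\cite{CLT} on the line
and by Cuenin~\cite{Cuenin} in higher dimensions.
Fanelli and Krej\v{c}i\v{r}\'{\i}k \cite[Thms.~1 and~2]{FK}
gave two fully explicit conditions excluding eigenvalues in~$\Real^3$.
The second was later revisited by Hansmann and Krej\v{c}i\v{r}\'{\i}k
\cite[Sec.~7.2]{HK} as an application of an abstract
Birman--Schwinger principle.
Results under other kinds of hypotheses on~$V$
can be found in \cite{CFK,DFS,DFKS}.

The purpose of this note is to prove both theorems of~\cite{FK}
by simpler means. Our constants are expressed through
the Sobolev constant
$$
  S := \frac{1}{\sqrt3}\left(\frac{2}{\pi}\right)^{2/3} \approx 0.43 \,.
$$
As in~\cite{FK}, we use the principal square root and set
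$$
  f(\lambda,m) :=
  \sqrt{1+\frac{(\Re\lambda)^2}{\big(\Re\sqrt{m^2-\lambda^2}\big)^2}}
  \qquad \mbox{for} \quad \lambda\in\Com\setminus\sigma(H_0) \,.
$$

\begin{Theorem}\label{Thm1}
Let $|V|\in L^3(\Real^3)$ and $\lambda\in\Com\setminus\sigma(H_0)$. If
\begin{equation}\label{hyp1}
  S\,f(\lambda,m)\,\|V\|_3 < 1 \,,
\end{equation}
then $\lambda$ is not an eigenvalue of~$H_V$.
\end{Theorem}

This contains \cite[Thm.~1]{FK}, where $S$ is replaced by the larger constant
$$
  C := \left(\frac{\pi}{2}\right)^{1/3}\sqrt{1+e^{-1}+2e^{-2}}
  \approx 1.49 \,.
$$
(On $\sigma(H_0)$ the function~$f$ is infinite,
so \cite[Thm.~1]{FK} asserts nothing there.)
The second theorem applies to embedded eigenvalues too,
including the thresholds $\pm m$.

\begin{Theorem}\label{Thm2}
Let $|V|\in L^3(\Real^3)\cap L^{3/2}(\Real^3)$ and $\lambda\in\Com$. If
\begin{equation}\label{hyp2}
  \pi S\,\|V\|_3 + \sqrt6\,S^2\,|\Re\lambda|\,\|V\|_{3/2} < 1 \,,
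\end{equation}
then $\lambda$ is not an eigenvalue of~$H_V$.
\end{Theorem}

This contains \cite[Thm.~2]{FK}, where $\pi S\approx1.34$
and $\sqrt6\,S^2\approx0.45$ are replaced by~$C$
and $C' := 2^{17/6}/(3\pi^{2/3})\approx1.11$, respectively.
Indeed, since $4/3<1+e^{-1}$,
$$
  S < \pi S = \left(\frac{\pi}{2}\right)^{1/3}\sqrt{\frac43} < C
  \qquad\mbox{and}\qquad
  \sqrt6\,S^2 < \sqrt8\,S^2 = \pi^{-2/3}\,C' < C' \,.
$$

In~\cite{FK}, the operator~$H_V$ is handled through quadratic forms,
a Birman--Schwinger principle is established in that setting
and extended to embedded eigenvalues by a limit in the spectral parameter,
and the Hilbert--Schmidt norm of the resolvent kernel is computed.
We replace these steps by three observations.
First, eigenfunctions belong to~$H^1$,
so we can work in~$L^6$ without forms and without factorising~$V$.
Second, $f(\lambda,m)$ arises from the Cauchy--Schwarz inequality
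in~$\Real^2$, so Theorem~\ref{Thm1} needs no integral kernel at all.
Third, a compactly supported spinor is reproduced by
a fundamental solution of $H_0-\lambda$ for \emph{every} complex~$\lambda$,
and the error made in cutting off an $L^2$ spinor
tends to zero in~$L^{6/5}$.
Hence, for Theorem~\ref{Thm2}, it does not matter
whether~$\lambda$ lies in the spectrum of~$H_0$.

Several ingredients are borrowed.
For Schr\"odinger operators, Frank and Simon \cite[Sec.~3]{FS}
avoid Birman--Schwinger operators by a direct use of
the uniform Sobolev inequalities of Kenig, Ruiz and Sogge~\cite{KRS};
our Lemma~\ref{Lem.uniform} plays the role of those inequalities.
For $m=0$, Lemma~\ref{Lem.gradient} is the standard bound
$\|T(T-\lambda)^{-1}\|\leq|\lambda|/|\Im\lambda|$ for self-adjoint~$T$,
and Theorem~\ref{Thm1} follows from the Sobolev inequality
and a result of Cuenin and Tretter \cite[Thm.~2.1(i)]{CT}.
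What we add for $m>0$ is that keeping the negative term in
$\|\nabla\psi\|_2^2=\|H_0\psi\|_2^2-m^2\|\psi\|_2^2$
produces exactly the function~$f$.
Finally, the classical kernel~\eqref{kernel}, the identity in~\eqref{six}
and the absorption of one term by the exponential in~\eqref{kernel.bound}
all appear in \cite[Sec.~3]{FK}; they are derived afresh below.

Section~\ref{Sec.sum} recalls the Sobolev inequality
and identifies the domain of~$H_V$.
Sections~\ref{Sec.gradient} and~\ref{Sec.fundamental}
contain one estimate for $H_0-\lambda$ each,
and the theorems are deduced in Section~\ref{Sec.proofs}.

%-------------------------%
\section{The operator sum}\label{Sec.sum}
%-------------------------%
The only non-elementary inequality that we use is Sobolev's
\cite[Thm.~8.3]{LL}:
\begin{equation}\label{Sobolev}
  \|\psi\|_6 \leq S\,\|\nabla\psi\|_2
  \qquad\mbox{for}\quad \psi\in H^1 .
\end{equation}
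It passes from scalar functions to spinors because
$\|\psi\|_6^2\leq\sum_j\|\psi_j\|_6^2$.
We also need its usual integral form.
By~\eqref{Sobolev}, $(-\Delta)^{-1/2}$ has norm at most~$S$
from~$L^2$ to~$L^6$ and, by duality, from~$L^{6/5}$ to~$L^2$.
Since $(-\Delta)^{-1/2}$ and its square are the convolutions
with $1/(2\pi^2|x|^2)$ and $1/(4\pi|x|)$, respectively,
\begin{equation}\label{Riesz}
  \Big\|\frac{1}{2\pi^2|x|^2}*h\Big\|_6 \leq S\,\|h\|_2 \,,
  \qquad
  \Big\|\frac{1}{4\pi|x|}*h\Big\|_6 \leq S^2\,\|h\|_{6/5} \,.
\end{equation}

In~\cite{FK}, $H_V$ is defined as the pseudo-Friedrichs extension
\cite[Thm.~VI.3.11]{Kato}.
This is a closed extension of $H_0+V$ on $C_0^\infty(\Real^3;\Com^4)$
whose resolvent set contains $i\eta$ for all large $\eta>0$.
These properties alone force it to be the ordinary sum.

\begin{Proposition}\label{Prop.sum}
If $|V|\in L^3(\Real^3)$, then $H_V=H_0+V$ with domain~$H^1$.
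\end{Proposition}
\begin{proof}
Choose $M$ so large that $S\,\|V\,1_{\{|V|>M\}}\|_3\leq\frac12$.
By H\"older's inequality, \eqref{Sobolev}
and $\|\nabla\psi\|_2\leq\|H_0\psi\|_2$,
$$
  \|V\psi\|_2 \leq \tfrac12\,\|H_0\psi\|_2 + M\,\|\psi\|_2
  \qquad\mbox{for}\quad \psi\in H^1 .
$$
Thus $T:=H_0+V$ is bounded from~$H^1$ to~$L^2$.
As test functions are dense in~$H^1$ and $H_V$ is closed, $H_V$ extends~$T$.
For $\eta>2M$ we have $\|V(H_0-i\eta)^{-1}\|\leq\frac12+M/\eta<1$,
so $T-i\eta$ is surjective.
Its extension $H_V-i\eta$ is injective for large~$\eta$,
whence $H_V=T$.
\end{proof}

%------------------------------%
\section{The gradient estimate}\label{Sec.gradient}
%------------------------------%
In this section and the next we write
$$
  \lambda=a+ib \,, \qquad \kappa:=\sqrt{m^2-\lambda^2}=u+iv \,,
$$
with $a,b,v\in\Real$ and $u\geq0$.
Note that $u=0$ exactly when $\lambda\in\sigma(H_0)$.
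The real and imaginary parts of $\kappa^2+\lambda^2=m^2$ read
\begin{equation}\label{parts}
  u^2+a^2-v^2-b^2=m^2 \,, \qquad uv=-ab \,.
\end{equation}

\begin{Lemma}\label{Lem.gradient}
For every $\lambda\in\Com\setminus\sigma(H_0)$ and $\psi\in H^1$,
$$
  \|\nabla\psi\|_2 \leq f(\lambda,m)\,\|(H_0-\lambda)\psi\|_2 \,.
$$
\end{Lemma}
\begin{proof}
Since $f^2=1+a^2/u^2$, the relations~\eqref{parts} give
$f^2\,(u^2-b^2)=u^2-b^2+a^2-v^2=m^2$.
By the triangle inequality, the Cauchy--Schwarz inequality in~$\Real^2$
and the symmetry of $H_0-a$,
\begin{align*}
  \|\nabla\psi\|_2^2+m^2\|\psi\|_2^2 = \|H_0\psi\|_2^2
  &\leq \Big(\|(H_0-a)\psi\|_2+\frac{|a|}{u}\cdot u\,\|\psi\|_2\Big)^2 \\
  &\leq f^2\,\big(\|(H_0-a)\psi\|_2^2+u^2\,\|\psi\|_2^2\big) \\
  &= f^2\,\big(\|(H_0-\lambda)\psi\|_2^2+(u^2-b^2)\,\|\psi\|_2^2\big) \\
  &= f^2\,\|(H_0-\lambda)\psi\|_2^2+m^2\|\psi\|_2^2 \,. \qedhere
\end{align*}
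\end{proof}

%---------------------------------%
\section{The fundamental solution}\label{Sec.fundamental}
%---------------------------------%
The next estimate holds on the whole complex plane.

\begin{Lemma}\label{Lem.uniform}
Let $\lambda\in\Com$ and $\psi\in H^1$,
and suppose that $g:=(H_0-\lambda)\psi$ belongs to~$L^{6/5}$. Then
\begin{equation}\label{uniform}
  \|\psi\|_6 \leq \pi S\,\|g\|_2+\sqrt6\,S^2\,|\Re\lambda|\,\|g\|_{6/5} \,.
\end{equation}
\end{Lemma}
\begin{proof}
Suppose first that $\psi$ has compact support, and put $r:=|x|$.
Whatever the value of~$\kappa$, the function
$\Phi(x):=e^{-\kappa r}/(4\pi r)$ lies in $W^{1,1}_{\mathrm{loc}}(\Real^3)$
and is a fundamental solution of
$-\Delta+\kappa^2=(H_0+\lambda)(H_0-\lambda)$.
Therefore $\psi=\Phi*(H_0+\lambda)g=E*g$ in the sense of distributions,
where $E$ is the locally integrable function
\begin{equation}\label{kernel}
  E := (-i\,\alpha\cdot\nabla+m\,\alpha_4+\lambda)\,\Phi
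  = \left[i\Big(\frac1r+\kappa\Big)\frac{\alpha\cdot x}{r}
  +m\,\alpha_4+\lambda\right]\frac{e^{-\kappa r}}{4\pi r} \,.
\end{equation}
The matrices $\alpha\cdot x/r$ and~$\alpha_4$ are unitary,
so the bracket has norm at most $1/r+|\kappa|+m+|\lambda|$.
By the first relation in~\eqref{parts},
\begin{equation}\label{six}
  (|\kappa|+m+|\lambda|)^2 \leq 3\,(|\kappa|^2+m^2+|\lambda|^2)
  = 6\,(u^2+a^2) \leq 6\,(u+|a|)^2 \,.
\end{equation}
Since $(1+\sqrt6\,t)\,e^{-t}\leq1+\sqrt6/e<2$ for $t\geq0$, we obtain
\begin{equation}\label{kernel.bound}
  |E(x)| \leq \big(1+\sqrt6\,ur+\sqrt6\,|a|\,r\big)\,\frac{e^{-ur}}{4\pi r^2}
  \leq \pi\cdot\frac{1}{2\pi^2r^2}+\sqrt6\,|a|\cdot\frac{1}{4\pi r} \,.
\end{equation}
Now \eqref{uniform} follows from $|\psi|\leq|E|*|g|$ and~\eqref{Riesz}.

For a general~$\psi$, take $\xi\in C_0^\infty(\Real^3;[0,1])$
equal to~$1$ on the unit ball and put $\xi_n(x):=\xi(x/n)$. Then
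$$
  (H_0-\lambda)(\xi_n\psi)=\xi_n g+\rho_n \,,
  \qquad
  \rho_n:=-i\,(\alpha\cdot\nabla\xi_n)\,\psi \,.
$$
We have $|\rho_n|=|\nabla\xi_n|\,|\psi|$ and, by scaling,
$\|\nabla\xi_n\|_3=\|\nabla\xi\|_3$. By H\"older's inequality,
$$
  \|\rho_n\|_2 \leq \|\nabla\xi\|_3\,\|\psi\,1_{\{|x|>n\}}\|_6 \to 0 \,,
  \qquad
  \|\rho_n\|_{6/5} \leq \|\nabla\xi\|_3\,\|\psi\,1_{\{|x|>n\}}\|_2 \to 0 \,.
$$
Hence $(H_0-\lambda)(\xi_n\psi)\to g$ in both $L^2$ and~$L^{6/5}$,
while $\xi_n\psi\to\psi$ in~$L^6$.
Apply~\eqref{uniform} to~$\xi_n\psi$ and let $n\to\infty$.
\end{proof}

%---------------%
\section{Proofs}\label{Sec.proofs}
%---------------%
Suppose that $H_V\psi=\lambda\psi$ with $\psi\neq0$.
By Proposition~\ref{Prop.sum}, $\psi\in H^1$ and $(H_0-\lambda)\psi=-V\psi$.
In particular, $0<\|\psi\|_6<\infty$.

\begin{proof}[Proof of Theorem~\ref{Thm1}]
By~\eqref{Sobolev}, Lemma~\ref{Lem.gradient} and H\"older's inequality,
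$$
  \|\psi\|_6 \leq S\,\|\nabla\psi\|_2 \leq S\,f(\lambda,m)\,\|V\psi\|_2
  \leq S\,f(\lambda,m)\,\|V\|_3\,\|\psi\|_6 \,,
$$
which contradicts~\eqref{hyp1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
H\"older's inequality gives $\|V\psi\|_2\leq\|V\|_3\,\|\psi\|_6$
and $\|V\psi\|_{6/5}\leq\|V\|_{3/2}\,\|\psi\|_6$.
Thus Lemma~\ref{Lem.uniform} applies and yields
$$
  \|\psi\|_6 \leq
  \big(\pi S\,\|V\|_3+\sqrt6\,S^2\,|\Re\lambda|\,\|V\|_{3/2}\big)\,\|\psi\|_6 \,,
$$
which contradicts~\eqref{hyp2}.
\end{proof}

\begin{Remark}
The inequalities used for Theorem~\ref{Thm1} also give
$\|V(H_0-\lambda)^{-1}\|\leq S\,f(\lambda,m)\,\|V\|_3$,
so~\eqref{hyp1} places~$\lambda$ in the resolvent set of~$H_V$.
Moreover, the dimension plays no role in Lemma~\ref{Lem.gradient}.
Theorem~\ref{Thm1} therefore holds for Dirac operators in~$\Real^d$
with any $d\geq3$, once $\|V\|_3$ is replaced by the $L^d$ norm of~$|V|$
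and~$S$ by the constant in the Sobolev inequality
$\|\psi\|_{2d/(d-2)}\leq S_d\,\|\nabla\psi\|_2$.
\end{Remark}

%--------------%
% BIBLIOGRAPHY %
%--------------%
\end{document}
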